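\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\title[An energy cascade at no-slip walls]{An energy cascade for randomly forced fluids with analytic dissipation, via a Liouville theorem at no-slip walls}
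\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stationary solutions to
\[
\mathrm{d}u+\big(u\cdot\nabla u+\nabla p+\nu\gamma(\sqrt A)u\big)\dd t=\mathrm{d}W,\qquad \Div u=0,
\]
in a two- or three-dimensional container with no-slip walls, where $A$ is the Stokes operator and the Wiener process $W$ does not depend on $\nu$. The container has a flat face bounded by edges, as a cube or a finite cylinder does. If the symbol $\gamma$ is quasi-analytic, for instance $\gamma(k)=e^{\sigma k}$, we prove weak anomalous dissipation,
\[
\lim_{\nu\to0}\nu\,\E\|u^\nu\|_{L^2}^2=0,
\]
for every trace class noise and all stationary solutions. Consequently, the mean energy flux is asymptotically equal to the energy input over a diverging range of wave numbers.

The proof rests on a Liouville theorem: a global bounded quasi-analytic Euler flow that satisfies the no-slip condition is steady, and it vanishes if the container has such a face. For hyperviscosity of order $s$, the limiting flux through a given wave number differs from the input by $O(4^{-s})$. For the classical Navier--Stokes equations, where weak anomalous dissipation remains open, we show that the limiting flux cannot decay exponentially in the wave number.
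\end{abstract}
\maketitle

\section{Introduction}
This paper is devoted to the following question: \textit{if an incompressible fluid is stirred by a fixed random force and the viscosity tends to zero, must the injected energy travel to arbitrarily small scales?}

Let $D\subset\R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz domain, and let $A$ be the Stokes operator with the no-slip condition. We consider
\begin{equation}\label{eq:NS}
\mathrm{d}u+\big(u\cdot\nabla u+\nabla p+\nu\gamma(\sqrt A)u\big)\dd t=\mathrm{d}W,\qquad \Div u=0,\qquad u|_{\partial D}=0 .
\end{equation}
Here $\nu\in(0,1]$, and $W$ is a divergence-free Wiener process with finite energy input $\eps=\frac12\E\|W(1)\|^2$, where $\|\cdot\|$ is the norm of $L^2(D)$. The function $\gamma$ is a \emph{symbol}, by which we mean a function on $(0,\infty)$ with $\gamma(k)\ge ck^2$ for some $c>0$. Neither $\gamma$ nor the law of $W$ depends on $\nu$. The choice $\gamma(k)=k^2$ gives the Navier--Stokes equations, $\gamma(k)=k^{2s}$ gives hyperviscosity \cite{Frisch08}, and $\gamma(k)=e^{\sigma k}$ gives the exponential dissipation of \cite{BFPRT}.

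Let $u^\nu$ be a stationary solution (Definition \ref{def:stat}), and let $P_K$ be the projection on the Stokes modes with wave number at most $K$. The mean energy flux through $K$ and the input below $K$ are
\[
\Pi^\nu(K):=\E\int_D(u^\nu\cdot\nabla u^\nu)\cdot P_Ku^\nu\dd x,\qquad \eps_K:=\tfrac12\E\|P_KW(1)\|^2 .
\]
The energy inequality gives $\nu\E\|u^\nu\|^2\lesssim\eps$, and this is the true order of magnitude if the nonlinearity is deleted. J.~Bedrossian, M.~Coti Zelati, S.~Punshon-Smith and F.~Weber \cite{BCPW} call the improvement
\begin{equation}\label{eq:WAD}
\lim_{\nu\to0}\nu\,\E\|u^\nu\|^2=0
\end{equation}
\emph{weak anomalous dissipation}. They show that, for the Navier--Stokes equations on $\mathbb{T}^3$, it implies Kolmogorov's $4/5$ law, and they state as an open problem the existence of solutions with this property. We solve the corresponding problem for \eqref{eq:NS} with exponential dissipation, in containers with edges.

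\subsection{The first main result: weak anomalous dissipation and constant flux}
We need one hypothesis on the dissipation and one on the container.

\begin{definition}\label{def:qa}
A symbol $w$ is \emph{quasi-analytic} if the numbers $M_n:=\sup_{k\ge1}k^nw(k)^{-1/2}$, $n\ge0$, are finite and $\sum_{n\ge1}M_n^{-1/n}=\infty$.
\end{definition}
For every $\sigma>0$, the symbols $\exp(\sigma k^2)$, $\exp(\sigma k)$ and $\exp(\sigma k/\log(e+k))$ are quasi-analytic, since $M_n^{1/n}\lesssim n\log n$ for $n\geq 2$ in each case.

\begin{definition}\label{def:face}
A \emph{sharp face} of $D$ is a non-empty set $F\subset\partial D$ that is relatively open in a hyperplane $\Sigma$ and satisfies, at every $z\in\overline F\setminus F$,
\begin{equation}\label{eq:edge}
\liminf_{r\to0}\ r^{-1}\sup\{\dist(x,\Sigma):x\in\partial D,\ |x-z|\le r\}>0 .
\end{equation}
\end{definition}
Condition \eqref{eq:edge} says that the wall leaves $\Sigma$ at an angle. Polygons, Lipschitz polyhedra (convex or not), finite circular cylinders and half-balls have a sharp face. So does any container with a polyhedral obstacle inside it.

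\begin{theorem}\label{th:cascade}
Assume that $D$ has a sharp face and that $\gamma$ is quasi-analytic. For every $W$ as above and every family $(u^\nu)_\nu$ of stationary solutions to \eqref{eq:NS}, the following holds.
\begin{itemize}
\item[a.] The mean dissipation $\nu\E\|\gamma(\sqrt A)^{1/2}u^\nu\|^2$ equals $\eps$ for every $\nu$, and \eqref{eq:WAD} holds. More generally, $\nu\E\|A^nu^\nu\|^2\to0$ for every $n\ge0$.
\item[b.] There are wave numbers $K_\nu\to\infty$ such that
\[
\lim_{\nu\to0}\ \sup_{K\le K_\nu}|\Pi^\nu(K)-\eps_K|=0 .
\]
In particular, if $W=P_{K_0}W$, then $\Pi^\nu(K)\to\eps$ uniformly for $K_0\le K\le K_\nu$.
\end{itemize}
\end{theorem}
No non-degeneracy of the noise is required: one forced mode is enough. Some condition on the container is necessary. In a disk, let $W$ act on a single rotationally symmetric Stokes mode. Then $u\cdot\nabla u$ is a gradient along this mode, so \eqref{eq:NS} has a stationary Ornstein--Uhlenbeck solution, which violates \eqref{eq:WAD} for every $\gamma$. For the same example on the torus, see \cite{BCPW}.

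\subsection{The second main result: a Liouville theorem for the Euler equations}
The process $\sqrt\nu\,u^\nu(\sqrt\nu\,t)$ solves the Euler equations with a small damping and a small noise, balanced as in the fluctuation-dissipation method of S.~Kuksin \cite{Kuksin}. Its limit points are stationary processes whose trajectories solve
\begin{equation}\label{eq:Euler}
\partial_tv+v\cdot\nabla v+\nabla p=0,\qquad\Div v=0,\qquad v|_{\partial D}=0 ,
\end{equation}
and \eqref{eq:WAD} means that all of them vanish. The limit retains the full no-slip condition, so \eqref{eq:Euler} is overdetermined. For a symbol $w$, let $H_w$ be the space with norm $\|v\|_w:=\|w(\sqrt A)^{1/2}v\|$.

\begin{theorem}\label{th:Liouville}
Let $w$ be quasi-analytic, and let $v\in L^2_\loc([0,\infty);H_w)$ be a weak solution to \eqref{eq:Euler} with
\begin{equation}\label{eq:growth}
\liminf_{T\to\infty}\frac1{T^2}\int_0^T\|v(t)\|_w\dd t=0 .
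\end{equation}
\begin{itemize}
\item[a.] If $\partial D$ has a non-empty open piece of class $C^\infty$, then $v$ is independent of time.
\item[b.] If $D$ has a sharp face, then $v=0$.
\end{itemize}
\end{theorem}
Part a.\ comes from an infinite family of conservation laws. The wall shear of a solution to \eqref{eq:Euler} is conserved, and under \eqref{eq:growth} so is every higher derivative at the wall. This gives information on the inviscid limit in containers without edges as well.

\begin{corollary}\label{cor:steady}
Let $\gamma$ be quasi-analytic, and assume that $\partial D$ has a non-empty open piece of class $C^\infty$. Then the laws of $\sqrt\nu\,u^\nu(0)$ are tight in $L^2(D)$, and each of their limit points as $\nu\to0$ is concentrated on steady solutions to \eqref{eq:Euler}.
\end{corollary}

\subsection{The third main result: hyperviscosity and classical viscosity}
Theorem \ref{th:Liouville} also has consequences for the symbols $k^{2s}$, although they are not quasi-analytic.

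\begin{theorem}\label{th:power}
Assume that $D$ has a sharp face. Let $\gamma(k)=k^{2s}$, and let $(u^\nu)_\nu$ be any family of stationary solutions to \eqref{eq:NS}.
\begin{itemize}
\item[a.] For every $K>0$ there is a constant $C_K$, depending only on $D$ and $K$, such that for all $s\ge2$
\[
\limsup_{\nu\to0}\ \sup_{K'\le K}|\Pi^\nu(K')-\eps_{K'}|\le C_K\,4^{-s}\eps .
\]
\item[b.] Let $s\ge1$, $W=P_{K_0}W$ and $\eps>0$. Every sequence $\nu_n\to0$ has a subsequence along which $\Pi(K):=\lim_n\Pi^{\nu_n}(K)$ exists for all $K\ge K_0$. Any such limit satisfies
\[
\Pi(K)>0\quad\text{for all }K\ge K_0,\qquad \limsup_{K\to\infty}\ e^{K/\log K}\,\Pi(K)=\infty .
\]
\end{itemize}
\end{theorem}
By part a., hyperviscosity of sufficiently high order produces an inertial range of any prescribed length and accuracy. Part b.\ includes the three-dimensional Navier--Stokes equations.

\begin{remark}
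We do not prove \eqref{eq:WAD} for $\gamma(k)=k^2$, or for any fixed power of $k$. Theorem \ref{th:Liouville} b.\ is false for these symbols, because there are smooth steady Euler flows with compact support \cite{Gavrilov}. In dimension two, compactly supported radial vortices of Gevrey class show that it already fails for $w(k)=\exp(k^\vartheta)$, $0<\vartheta<1$. Moreover, Theorem \ref{th:cascade} gives no rate in \eqref{eq:WAD}, and it does not tell whether the energy is dissipated in the bulk or near the walls.
\end{remark}

\subsection{Literature on flux laws and on rigidity for the Euler equations}
Flux laws for the forced Navier--Stokes equations are derived in \cite{BCPW,Dudley,HPZZ} on the torus, and by S.~Papathanasiou \cite{Papa} in domains with no-slip walls. These results assume \eqref{eq:WAD} or other bounds on the solutions. Property \eqref{eq:WAD}, or a stronger one, is known for passive scalars \cite{BCG,BBPS}, for the Burgers equation \cite{EKMS,GaoKuksin} and for a dyadic model \cite{FGV}. Anomalous dissipation for the Navier--Stokes equations with specially constructed forces depending on $\nu$ is obtained in \cite{BDL,Cheskidov}. We know of no published proof of \eqref{eq:WAD} for the incompressible Euler nonlinearity with a fixed trace class additive noise, for any symbol $\gamma$.

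On $\mathbb{T}^2$ with smooth noise, the enstrophy balance makes the rescaled limit non-trivial \cite{Kuksin}, so that \eqref{eq:WAD} fails. The relation between this limit and the steady states is discussed by N.~Glatt-Holtz, V.~\v{S}ver\'ak and V.~Vicol \cite{GSV}. The reduction of \eqref{eq:WAD} to a Liouville property of the inviscid equation is the strategy of \cite{BCG,BBPS} for scalars, and we follow it. Lemma \ref{lem:coercive} is a time-averaged coercivity estimate of the kind used by J.~Bedrossian and K.~Liss \cite{BL}.

The closest relatives of Theorem \ref{th:Liouville} a.\ that we know are the results of T.~Elgindi, W.~Hu and V.~\v{S}ver\'ak \cite{EHS} and of N.~Kishimoto and T.~Yoneda \cite{KY}: periodic Euler flows with zero mean and finitely many Fourier modes are steady. For the rigidity of steady planar flows, see \cite{WZ} under the no-slip condition and \cite{EHSX} under analyticity. Taylor expansions at a no-slip wall are a classical tool \cite{PerryChong}. Lemma \ref{lem:uc} is a boundary version, for the Stokes operator, of a theorem of P.~Chernoff \cite{Chernoff}. The idea that overdetermined data are incompatible with a corner, on which Lemma \ref{lem:edge} is based, is familiar from scattering theory \cite{BPS}.

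\subsection{Organization of the paper}
Section \ref{sec:setting} fixes the notions of solution, and Section \ref{sec:stationary} contains the balance relations. In Section \ref{sec:cascade} we pass to the inviscid limit and deduce Theorem \ref{th:cascade} and Corollary \ref{cor:steady} from Theorem \ref{th:Liouville}. The latter is proved in Section \ref{sec:Liouville}, which is purely deterministic. Theorem \ref{th:power} is proved in Section \ref{sec:power}. Appendices \ref{app:Stokes} and \ref{app:DC} state the known results that we use on the Stokes system and on quasi-analytic functions.

\section{Notations and setting}\label{sec:setting}
\subsection{Some notations}
Let $H$ and $V$ be the closures of the divergence-free fields of $C_c^\infty(D;\R^d)$ in $L^2$ and in $H^1$. The inner product of $H$ is $\langle\cdot,\cdot\rangle$. The Stokes operator $A$ is the self-adjoint operator on $H$ associated with the form $\|\nabla u\|^2$ on $V$. It has an orthonormal basis of eigenfunctions, $Ae_j=k_j^2e_j$ with $0<k_1\le k_2\le\dots\to\infty$. We write
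\[
u_j:=\langle u,e_j\rangle,\qquad P_Ku:=\sum_{k_j\le K}u_je_j,\qquad P_K^\perp:=1-P_K,\qquad\|u\|_w^2=\sum_jw(k_j)u_j^2 ,
\]
and $\dom A^\infty:=\bigcap_n\dom A^n$. We have $H_w\subset V$ for every symbol. If $w$ is quasi-analytic, then $H_w\subset\dom A^\infty$ and
\begin{equation}\label{eq:Mn}
\|A^{n/2}u\|\le CM_n\|u\|_w ,
\end{equation}
with $C$ independent of $n$. For $u,\varphi\in V$, put
\[
\B(u,\varphi):=\int_D(u\cdot\nabla\varphi)\cdot u\dd x=-\int_D(u\cdot\nabla u)\cdot\varphi\dd x .
\]
The H\"older, Ladyzhenskaya and Poincar\'e inequalities give
\begin{equation}\label{eq:Lady}
|\B(u,\varphi)|\le\|u\|_{L^4}^2\|\nabla\varphi\|,\qquad\|u\|_{L^4}^2\lesssim\|u\|^{1/2}\|\nabla u\|^{3/2}.
\end{equation}
In dimension two, the curl and the cross product are scalars.

\subsection{Notions of solution}
Fix a non-negative trace class operator $Q$ on $H$, with $\operatorname{Tr}Q=2\eps$.

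\begin{definition}\label{def:stat}
A \emph{stationary solution} to \eqref{eq:NS} consists of a filtered probability space, a $Q$-Wiener process $W$ and a progressively measurable stationary process $u$ such that:
\begin{itemize}
\item[(i)] the trajectories belong to $L^\infty_\loc([0,\infty);H)\cap L^2_\loc([0,\infty);H_\gamma)$, and almost surely, for all $j$ and $t$,
\[
u_j(t)=u_j(0)+\int_0^t\big[\B(u,e_j)-\nu\gamma(k_j)u_j\big]\dd r+W_j(t);
\]
\item[(ii)] $\nu\E\|u\|_\gamma^2\le\eps$ and $\nu\E\big[\|u\|^2\|u\|_\gamma^2\big]\le3\eps\,\E\|u\|^2$.
\end{itemize}
\end{definition}
We show below that (ii) follows from (i) in the setting of Theorem \ref{th:cascade}, of Corollary \ref{cor:steady} and of Theorem \ref{th:power} a.

\begin{definition}
A \emph{weak solution} to \eqref{eq:Euler} is a function $v\in L^2_\loc([0,\infty);V)$ such that $\frac{\mathrm d}{\mathrm dt}\langle v,\varphi\rangle=\B(v,\varphi)$ in the sense of distributions, for every $\varphi\in V$.
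\end{definition}
By \eqref{eq:Lady}, it is enough to test with the $e_j$. We identify a weak solution with its absolutely continuous $V^*$-valued representative.

\section{Some results on the stationary solutions}\label{sec:stationary}
The results of this section are standard. We include the computations because their uniformity in $\nu$ matters.

\begin{proposition}\label{prop:exist}
Let $\gamma$ be a symbol and $\nu\in(0,1]$.
\begin{itemize}
\item[a.] If $\gamma(k)\gtrsim k^4$ for $k\ge1$, then (i) implies (ii) in Definition \ref{def:stat}, and $\nu\E\|u\|_\gamma^2=\eps$.
\item[b.] For every symbol, a stationary solution exists.
\end{itemize}
\end{proposition}
\begin{proof}
a. We have $H_\gamma\subset\dom A\subset L^\infty$ by Lemma \ref{lem:global}. Since $|\B(u,\varphi)|\le\|u\|_{L^\infty}\|u\|\|\nabla\varphi\|$, the drift belongs to $L^2_\loc([0,\infty);H_\gamma^*)$. It\^o's formula for $X:=\|u\|^2$ therefore applies \cite{Pardoux}:
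\[
\mathrm dX=2\big(\eps-\nu\|u\|_\gamma^2\big)\dd t+2\langle u,\mathrm dW\rangle .
\]
The quadratic variation of the last term has rate $4\langle Qu,u\rangle\le8\eps X$.

For $\delta>0$, apply It\^o's formula to the bounded concave function $f_\delta(x)=x/(1+\delta x)$. The stochastic integral is a martingale, and stationarity gives $\nu\E[f_\delta'(X)\|u\|_\gamma^2]\le\eps$. Letting $\delta\to0$, we get the first inequality in (ii). In particular $\E X<\infty$, so we may take expectations in the equation for $X$, which gives equality.

Next take $g_\delta(x)=x^2/(1+\delta x)$, for which $0\le g_\delta'\le\min(2x,1/\delta)$ and $0\le g_\delta''\le2$. In the same way,
\[
2\nu\E\big[g_\delta'(X)\|u\|_\gamma^2\big]\le4\eps\E X+8\eps\E X .
\]
Since $g_\delta'(x)\to2x$, Fatou's lemma gives the second inequality in (ii).

b. The Galerkin approximations have stationary solutions, and these satisfy (ii) by the computation above. The passage to the limit is the one of F.~Flandoli and D.~Gatarek \cite{FG}. It applies to every symbol, because the dissipation is diagonal and $\|u\|_\gamma\gtrsim\|\nabla u\|$. The left-hand sides in (ii) are lower semicontinuous. The quantity $\E\|u\|^2$ converges, since $\E\|u\|^4$ and $\E\|\nabla u\|^2$ are bounded along the approximation. Hence the limit satisfies (ii).
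\end{proof}

\begin{lemma}\label{lem:flux}
Every stationary solution satisfies
\begin{equation}\label{eq:moments}
\nu\E\|\nabla u^\nu\|^2\le C\eps,\qquad\nu^2\E\|u^\nu\|^4\le C\eps^2,
\end{equation}
with $C$ depending only on $D$ and $\gamma$. Moreover, for every $K$,
\begin{equation}\label{eq:flux}
\Pi^\nu(K)=\eps_K-\nu\E\|P_Ku^\nu\|_\gamma^2 .
\end{equation}
\end{lemma}
\begin{proof}
The bounds follow from (ii) and from $\|u\|\lesssim\|\nabla u\|\lesssim\|u\|_\gamma$. By \eqref{eq:Lady}, we have $|\B(u,P_Ku)|\lesssim K(\|u\|\|\nabla u\|)^{3/2}$, which is integrable by (ii). The finite-dimensional It\^o formula for $\frac12\|P_Ku\|^2$ and stationarity give \eqref{eq:flux}.
\end{proof}

\section{Proof of Theorem \ref{th:cascade}}\label{sec:cascade}
\subsection{The inviscid limit}
In this subsection, the symbol and the Lipschitz domain are arbitrary.

\begin{proposition}\label{prop:limit}
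Let $\nu_n\to0$, and let $u^{\nu_n}$ be stationary solutions. After passing to a subsequence, there is a stationary process $v$ with continuous coordinates $v_j$ such that:
\begin{itemize}
\item[a.] almost every trajectory of $v$ is a weak solution to \eqref{eq:Euler}, and $\E\|v(0)\|_\gamma^2\le\eps$;
\item[b.] $\sqrt{\nu_n}\,u^{\nu_n}(0)\to v(0)$ in law in $H$, and for every $K$
\[
\nu_n\E\|u^{\nu_n}\|^2\to\E\|v(0)\|^2,\qquad\nu_n\E\|P_Ku^{\nu_n}\|_\gamma^2\to\E\|P_Kv(0)\|_\gamma^2;
\]
\item[c.] if $\E\|v(0)\|_w^2<\infty$ for a symbol $w$, then almost every trajectory belongs to $L^2_\loc([0,\infty);H_w)$ and satisfies \eqref{eq:growth}.
\end{itemize}
\end{proposition}
\begin{proof}
Set $v^n(t):=\sqrt{\nu_n}\,u^{\nu_n}(\sqrt{\nu_n}\,t)$. Then
\begin{equation}\label{eq:rescaled}
v^n_j(t)=v^n_j(0)+\int_0^t\big[\B(v^n,e_j)-\nu_n^{3/2}\gamma(k_j)v^n_j\big]\dd r+\nu_n^{3/4}W^n_j(t),
\end{equation}
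where $W^n$ is a $Q$-Wiener process. By (ii) and \eqref{eq:moments},
\begin{equation}\label{eq:unif}
\E\|v^n(t)\|_\gamma^2\le\eps,\qquad\E\|\nabla v^n(t)\|^2+\E\|v^n(t)\|^4\le C .
\end{equation}
By \eqref{eq:Lady} and H\"older's inequality, $\E|\B(v^n,e_j)|^{8/7}$ is bounded in $n$. So each coordinate is tight in $C([0,\infty))$, and the sequence $(v^n)_n$ is tight in the Polish space $C([0,\infty))^{\mathbb N}$. By Skorokhod's theorem we may assume, along a subsequence, that almost surely $v^n_j\to v_j$ locally uniformly for every $j$. The limit is stationary, and it satisfies \eqref{eq:unif} by Fatou's lemma.

The fourth moment bound gives $\E\|P_K(v^n-v)(t)\|^2\to0$ for all $K$ and $t$, while $\E\|P_K^\perp(v^n-v)(t)\|^2\le CK^{-2}$. Hence $\E\|v^n(t)-v(t)\|^2\to0$ for every $t$, which proves b. By \eqref{eq:Lady}, \eqref{eq:unif} and dominated convergence, it follows that
\[
\E\int_0^T\|v^n-v\|_{L^4}^2\dd t\to0\qquad\text{for every }T .
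\]
We can therefore pass to the limit in \eqref{eq:rescaled}, where the damping and the noise tend to zero in probability. This proves a.

Under the assumption of c., stationarity gives $\E\int_0^T\|v\|_w^2\dd t<\infty$ and $\E\int_0^T\|v\|_w\dd t\le CT$. Then \eqref{eq:growth} follows from Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{th:cascade} a., b. and of Corollary \ref{cor:steady}}
Let $\gamma$ be quasi-analytic. Given a sequence $\nu_n\to0$, let $v$ be as in Proposition \ref{prop:limit}. Almost every trajectory of $v$ satisfies the assumptions of Theorem \ref{th:Liouville} with $w=\gamma$.

If $\partial D$ has a smooth piece, then $v(0)$ is almost surely a steady solution. The tightness asserted in Corollary \ref{cor:steady} follows from \eqref{eq:moments} and the compactness of the embedding $V\subset H$. This proves the corollary.

If $D$ has a sharp face, then $v=0$. By Proposition \ref{prop:limit} b., $\nu_n\E\|u^{\nu_n}\|^2\to0$ along a subsequence. As the sequence was arbitrary, \eqref{eq:WAD} holds. For every $K$ and every integer $n\ge0$, we obtain from \eqref{eq:Mn}
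\[
\nu\E\|A^nu^\nu\|^2\le K^{4n}\nu\E\|u^\nu\|^2+K^{-2}\nu\E\|A^{n+1/2}u^\nu\|^2\le K^{4n}\nu\E\|u^\nu\|^2+C_nK^{-2}\eps .
\]
We let $\nu\to0$ and then $K\to\infty$. Together with Proposition \ref{prop:exist} a., this proves part a.

Finally, choose $K_\nu\to\infty$ so slowly that $\nu\E\|u^\nu\|^2\max_{k_j\le K_\nu}\gamma(k_j)\to0$. Part b.\ then follows from \eqref{eq:flux}. \qed

\section{Proof of Theorem \ref{th:Liouville}}\label{sec:Liouville}
The proof has four steps.
\begin{itemize}
\item[1.] An element of $H_w$ is determined by its derivatives on a piece of the wall.
\item[2.] These derivatives are conserved by the flow. This gives part a.
\item[3.] For a steady flow, the leading Taylor coefficient on a flat face is transported along straight lines. Unless it vanishes, it reaches an edge with a non-zero limit.
\item[4.] A blow-up argument for the Stokes system excludes such a limit. This gives part b.
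\end{itemize}
Throughout, $\Gamma$ is a non-empty open piece of $\partial D$ of class $C^\infty$, and $y$ is the distance to $\partial D$, which is smooth up to $\Gamma$ on the side of $D$. By Lemma \ref{lem:local}, the elements of $\dom A^\infty$ are smooth in $D\cup\Gamma$. For a function $f$ that is smooth up to $\Gamma$, we write $f=O(y^n)$ if its derivatives of order less than $n$ vanish on $\Gamma$. Equivalently, $f=y^ng$ near $\Gamma$, with $g$ smooth up to $\Gamma$.

\subsection{Unique continuation from the wall}
\begin{lemma}\label{lem:uc}
Let $w$ be quasi-analytic and $u\in H_w$. If $u=O(y^n)$ for every $n$, then $u=0$.
\end{lemma}
\begin{proof}
Fix $x_0\in\Gamma$ and a multi-index $\alpha$, and let $\ell(\varphi)$ be a component of $\partial^\alpha\curl\varphi(x_0)$. By Lemma \ref{lem:local}, $|\ell(\varphi)|\le C\|A^N\varphi\|$ for some $N$. The function
\[
f(\tau):=\ell\big(\cos(\tau\sqrt A)u\big),\qquad\tau\in\R,
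\]
is smooth and even, and $\sup|f^{(n)}|\le CM_{n+2N}\|u\|_w$ by \eqref{eq:Mn}. The fields $A\varphi$ and $-\Delta\varphi$ differ by a gradient, so $\curl A^nu=(-\Delta)^n\curl u$. Hence $f^{(2n)}(0)=(-1)^n\ell(A^nu)=0$ for every $n$. Lemma \ref{lem:DC} gives $f\equiv0$.

Let $k^2$ be an eigenvalue of $A$, and let $\pi_k$ be the projection on its eigenspace. By dominated convergence in the eigenfunction expansion,
\[
\frac2T\int_0^T\cos(k\tau)\cos(\tau\sqrt A)u\dd\tau\longrightarrow\pi_ku\quad\text{in }\dom A^N\quad\text{as }T\to\infty .
\]
Therefore $\ell(\pi_ku)=0$. Since $x_0$, $\alpha$ and the component were arbitrary, $\omega_k:=\curl\pi_ku$ vanishes on $\Gamma$ with all its derivatives. It solves $-\Delta\omega_k=k^2\omega_k$ in $D$, and so does its extension by zero across $\Gamma$. Solutions to this equation are real analytic and $D$ is connected, so $\omega_k=0$. Finally, $\|\nabla\varphi\|=\|\curl\varphi\|$ on $V$. Thus $\pi_ku=0$ for every $k$.
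\end{proof}

\subsection{Proof of Theorem \ref{th:Liouville} a.}
We start with three observations. Let $n\ge1$, and let $f=y^ng$ be a divergence-free field. From $0=\Div f=ny^{n-1}g\cdot\nabla y+O(y^n)$ we get $g\cdot\nabla y=0$ on $\Gamma$, that is,
\begin{equation}\label{eq:normal}
f\cdot\nabla y=O(y^{n+1}).
\end{equation}
Consequently, for every $l\ge1$,
\begin{equation}\label{eq:product}
h=O(y^l)\quad\Longrightarrow\quad f\cdot\nabla h=O(y^{n+l}).
\end{equation}
Moreover, $\curl f=ny^{n-1}\nabla y\times g+O(y^n)$. If $\curl f=O(y^n)$, then $g$ is both normal and tangent on $\Gamma$. Hence
\begin{equation}\label{eq:gain}
\curl f=O(y^n)\quad\Longrightarrow\quad f=O(y^{n+1}).
\end{equation}

The set $I:=\{t\ge0:v(t)\in H_w\}$ has full measure. Fix $t_0\in I$ and put $z(t):=v(t)-v(t_0)$. We prove by induction on $n\ge1$ that
\begin{equation}\label{eq:induction}
z(t)=O(y^n)\qquad\text{for all }t\in I .
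\end{equation}
For $n=1$ this is the no-slip condition. Let $G(t):=\curl(v(t)\cdot\nabla v(t))$. By Lemma \ref{lem:local}, $G$ is locally integrable in time with values in $C^l$ near any point of $\Gamma$, up to the boundary and for every $l$. Taking the curl in the weak formulation gives
\begin{equation}\label{eq:vorticity}
\curl z(t)=-\int_{t_0}^tG(r)\dd r,\qquad t\in I,
\end{equation}
as an identity between functions that are smooth up to $\Gamma$.

Assume \eqref{eq:induction}. For $r\in I$, \eqref{eq:product} yields
\[
v(r)\cdot\nabla v(r)-v(t_0)\cdot\nabla v(t_0)=v(r)\cdot\nabla z(r)+z(r)\cdot\nabla v(t_0)=O(y^{n+1}).
\]
Thus $G(r)-G(t_0)=O(y^n)$. For $x\in\Gamma$ and $|\alpha|\le n-1$, identity \eqref{eq:vorticity} becomes
\[
\partial^\alpha\curl z(t,x)=-(t-t_0)\,\partial^\alpha G(t_0,x),\qquad t\in I .
\]
The left-hand side is bounded by $C(\|v(t)\|_w+\|v(t_0)\|_w)$. We take absolute values, integrate over $(0,T)$ and divide by $T^2$. By \eqref{eq:growth}, $\partial^\alpha G(t_0,x)=0$. Hence $\curl z(t)=O(y^n)$, and \eqref{eq:gain} gives \eqref{eq:induction} for $n+1$.

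By Lemma \ref{lem:uc}, $z(t)=0$ for every $t\in I$. \qed

\subsection{Steady flows along a flat face}
Let $F$ be a sharp face. Its connected components are sharp faces, so we assume that $F$ is connected. As $\partial D$ is locally a graph, it coincides with $\Sigma$ near every point of $F$. We take $\Gamma=F$, and choose Cartesian coordinates $(x',y)$ in which $\Sigma=\{y=0\}$ and $D$ lies on the side $y>0$ near $F$. Vectors are written $u=(u',u^y)$, and $\nabla'$ is the tangential gradient.

A \emph{sector at} $z\in\Sigma$ is a set $\{z+t\theta:0<t<t_1,\ \theta\in\Theta\}$, where $t_1>0$ and $\Theta$ is a non-empty open subset of the unit sphere of $\R^{d-1}\times\{0\}$.

Let $u\in H_w\setminus\{0\}$ be a steady solution to \eqref{eq:Euler}, with $w$ quasi-analytic. By Lemma \ref{lem:uc}, there is a largest $m\ge1$ with $u=O(y^m)$. By \eqref{eq:normal} and incompressibility,
\begin{equation}\label{eq:Taylor}
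\begin{aligned}
u'&=y^ma(x')+y^{m+1}b(x')+O(y^{m+2}),\\
u^y&=-\frac{y^{m+1}}{m+1}\Div a-\frac{y^{m+2}}{m+2}\Div b+O(y^{m+3}),
\end{aligned}
\end{equation}
where $a$ and $b$ are smooth tangent fields on $F$ and $a\not\equiv0$.

\begin{lemma}\label{lem:wall}
There are a point $z\in\overline F\setminus F$ and a sector $S\subset F$ at $z$ such that $b$ is bounded on $S$ and $a(x)$ has a non-zero limit as $x\to z$ in $S$.
\end{lemma}
\begin{proof}
\emph{Step 1: the equations on the wall.} By \eqref{eq:Taylor}, $u\cdot\nabla u^y=O(y^{2m+1})$. Since $u\cdot\nabla u$ is curl-free,
\[
\partial_y(u\cdot\nabla u')=\nabla'(u\cdot\nabla u^y)=O(y^{2m+1}).
\]
So the coefficients of $y^{2m}$ and $y^{2m+1}$ in $u\cdot\nabla u'=u'\cdot\nabla'u'+u^y\partial_yu'$ vanish:
\begin{align}
a\cdot\nabla'a-\frac m{m+1}(\Div a)\,a&=0,\label{eq:a}\\
a\cdot\nabla'b+b\cdot\nabla'a-(\Div a)\,b-\frac m{m+2}(\Div b)\,a&=0.\label{eq:b}
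\end{align}
If $d=2$, then $F$ is an interval. Equation \eqref{eq:a} shows that $a$ is a non-zero constant, and \eqref{eq:b} then shows that $b$ is constant. We take for $z$ an endpoint of $F$. From now on, $d=3$.

\emph{Step 2: straight streamlines.} On the open set $\{a\ne0\}$, write $a=\rho\theta$ with $\rho=|a|$, and put $\kappa:=\Div\theta$. The components of \eqref{eq:a} along $\theta^\perp$ and $\theta$ give
\begin{equation}\label{eq:lines}
\theta\cdot\nabla'\theta=0,\qquad\theta\cdot\nabla'\rho=m\kappa\rho .
\end{equation}
Since $|\theta|=1$, we also have $\theta^\perp\cdot\nabla'\theta=\kappa\theta^\perp$. The divergence of the first equation in \eqref{eq:lines} is therefore
\begin{equation}\label{eq:Riccati}
\theta\cdot\nabla'\kappa=-\kappa^2 .
\end{equation}
Replacing $u$ by $-u$ changes the sign of $\kappa$ and does not affect the statement. So we may assume that $\kappa\ge0$ on a non-empty open subset of $\{a\neq0\}$. Let $c(\eta)$, $|\eta|\le\delta$, be an integral curve of $\theta^\perp$ in this subset. Denote by $\theta_0(\eta)$, $\rho_0(\eta)$ and $\kappa_0(\eta)$ the values of $\theta$, $\rho$ and $\kappa$ at $c(\eta)$. For $\tau\ge0$, define
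\[
\Phi(\eta,\tau):=c(\eta)+\tau\theta_0(\eta),\qquad J(\eta,\tau):=1+\tau\kappa_0(\eta)\ge1 .
\]
Then $\partial_\tau\Phi=\theta_0$ and $\partial_\eta\Phi=J\theta_0^\perp$, so $\Phi$ is a local diffeomorphism into $\Sigma$. As long as the ray $\tau\mapsto\Phi(\eta,\tau)$ stays in $F\cap\{a\ne0\}$, equations \eqref{eq:lines} and \eqref{eq:Riccati} give
\begin{equation}\label{eq:explicit}
\theta\circ\Phi=\theta_0,\qquad\kappa\circ\Phi=\kappa_0/J,\qquad\rho\circ\Phi=\rho_0J^m\ge\rho_0 .
\end{equation}
In particular, $a$ cannot vanish along the ray, and \eqref{eq:explicit} holds until the ray first leaves $F$.

Write $b\circ\Phi=b_1\theta_0+b_2\theta_0^\perp$. In the coordinates $(\eta,\tau)$ we have $\Div a=(m+1)\kappa\rho$ and $\Div b=\partial_\tau b_1+\kappa b_1+J^{-1}\partial_\eta b_2$. Equation \eqref{eq:b} becomes
\[
\partial_\tau b_2=m\kappa b_2,\qquad
\partial_\tau b_1=(m+1)\kappa b_1+\frac{m\,\partial_\eta b_2-(m+2)\,b_2\,\partial_\eta\log\rho}{2J}.
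\]
By \eqref{eq:explicit}, the coefficients of this triangular linear system extend smoothly to $[-\delta,\delta]\times[0,\infty)$. Thus, up to the first exit of each ray from $F$, the fields $a\circ\Phi$ and $b\circ\Phi$ agree with fields that are smooth on this whole half-strip. The first of these has no zeros.

\emph{Step 3: reaching the edge.} For $\lambda\ge0$, consider the compact set
\[
R_\lambda:=\{(\eta,\tau):|\eta|\le\delta,\ 0\le\tau\le\lambda(1-\eta^2/\delta^2)\}.
\]
Since $F$ is open in $\Sigma$ and bounded, the set of $\lambda$ with $\Phi(R_\lambda)\subset F$ is an interval $[0,\lambda_*)$, with $0<\lambda_*<\infty$. So there is a point $(\eta_*,\tau_*)\in R_{\lambda_*}$ with $z:=\Phi(\eta_*,\tau_*)\notin F$. It lies on the parabola that bounds $R_{\lambda_*}$, and $\tau_*>0$. The interior of $R_{\lambda_*}$ is mapped into $F$, so $z\in\overline F\setminus F$.

Near $(\eta_*,\tau_*)$, the map $\Phi$ is a diffeomorphism and $R_{\lambda_*}$ has a smooth boundary. The image of the interior of $R_{\lambda_*}$ near this point therefore contains a sector $S$ at $z$. By Step 2, it has the required properties.
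\end{proof}

\subsection{The Stokes system at an edge}
\begin{lemma}\label{lem:edge}
Let $z\in\overline F\setminus F$, and let $S\subset F$ be a sector at $z$. Let $U\in\dom A^\infty$, and write $AU=-\Delta U+\nabla q$ with $q\in L^2(D)$. Assume that one of the following holds for a tangent vector $\beta$, the limits being taken as $x\to z$ in $S$:
\begin{itemize}
\item[$(1)$] $\partial_yU\to\beta$, and $\nabla'q$ is bounded on $S$;
\item[$(2)$] $\partial_yU=0$ on $S$, and $\nabla'q\to\beta$.
\end{itemize}
Then $\beta=0$.
\end{lemma}
\begin{proof}
Let $l\in\{1,2\}$ be the number of the assumption that holds. Put the origin at $z$, and extend $U$ and $g:=AU$ by zero outside $D$. In suitable Cartesian coordinates $(\xi',\xi_d)$, the domain is given near the origin by $\xi_d>h(\xi')$, where $h(0)=0$ and $h$ is $L$-Lipschitz with $L\ge1$. Set
\[
Z_r:=\{|\xi'|<r,\ |\xi_d|<10Lr\},\qquad N(r):=\big\|\nabla[U(r\,\cdot)]\big\|_{L^2(Z_1)} .
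\]

\emph{Step 1: choice of the scales.} If $\liminf_{r\to0}r^{-l}N(r)<\infty$, choose $r_i\to0$ with $N(2r_i)\le Cr_i^l$, and put $\mu_i:=r_i^l$ and $\chi:=1$.

Otherwise $r^{-l}N(r)\to\infty$. Then there are $r_i\to0$ with $N(2r_i)\le2^lN(r_i)$, since the opposite inequality for all small $r$ would make $r^{-l}N(r)$ bounded along a dyadic sequence. In this case, put $\mu_i:=N(r_i)$ and $\chi:=0$.

In both cases, $N(2r_i)\le C\mu_i$ and $r_i^l/\mu_i\to\chi$. Define
\[
U_i:=\frac{U(r_i\,\cdot)}{\mu_i},\qquad q_i:=\frac{r_i\,q(r_i\,\cdot)}{\mu_i}-c_i,\qquad g_i:=\frac{r_i^2\,g(r_i\,\cdot)}{\mu_i},\qquad h_i:=\frac{h(r_i\,\cdot)}{r_i}.
\]
The constant $c_i$ is chosen so that $q_i$ has mean zero on $D_i:=Z_2\cap\{\xi_d>h_i(\xi')\}$. We have $-\Delta U_i+\nabla q_i=g_i$ and $\Div U_i=0$ in $D_i$.

\emph{Step 2: compactness.} The gradients $\nabla U_i$ are bounded in $L^2(Z_2)$, and $U_i$ vanishes below the graph of $h_i$. So $U_i$ is bounded in $H^1(Z_2)$. By Lemma \ref{lem:global}, $g$ is continuous and $g(0)=0$. As $r_i^2/\mu_i$ is bounded, $g_i\to0$ uniformly on $Z_2$. Each $D_i$ is star-shaped with respect to the unit ball centred at $(0,15L)$. Hence $\|q_i\|_{L^2(D_i)}$ is bounded, by Lemma \ref{lem:Necas}. We extend $q_i$ by zero to $Z_2$.

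Along a subsequence, $h_i\to h_\infty$ uniformly, $U_i\to U_\infty$ weakly in $H^1(Z_2)$ and strongly in $L^2(Z_2)$, and $q_i\to q_\infty$ weakly in $L^2(Z_2)$. The field $U_\infty$ vanishes below the graph of $h_\infty$. The pair $(U_\infty,q_\infty)$ solves the homogeneous Stokes system in the connected set $D_\infty:=Z_2\cap\{\xi_d>h_\infty(\xi')\}$.

\emph{Step 3: identification of the limit.} The sector $S$ lies both in $\Sigma$ and in the graph of $h$. So there is a ball $B\subset Z_1$, centred on $\Sigma$, such that for all large $i$
\[
r_i(B\cap\Sigma)\subset S,\qquad D_i\cap B=B\cap\{y>0\}.
\]
After shrinking $B$, the pairs $(U_i,q_i)$ are bounded in $H^2\times H^1$ on this half-ball, by \eqref{eq:local}. Their Cauchy data on $B\cap\Sigma$ therefore converge to those of $(U_\infty,q_\infty)$. On $B\cap\Sigma$ we have
\[
U_i=0,\qquad\partial_yU_i=\frac{r_i}{\mu_i}(\partial_yU)(r_i\,\cdot),\qquad\nabla'q_i=\frac{r_i^2}{\mu_i}(\nabla'q)(r_i\,\cdot).
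\]
Hence $(U_\infty,\partial_yU_\infty,\nabla'q_\infty)$ equals $(0,\chi\beta,0)$ there if $l=1$, and $(0,0,\chi\beta)$ if $l=2$. The same data are attained by the explicit solution to the homogeneous Stokes system
\[
U_*=\chi\frac{y^l}{l!}\beta,\qquad q_*=\chi(l-1)\,\beta\cdot x+\text{const}.
\]
For the right constant, the difference $(U_\infty-U_*,q_\infty-q_*)$, extended by zero across $B\cap\Sigma$, belongs to $H^2(B)\times H^1(B)$ and solves the homogeneous Stokes system in $B$. Such solutions are real analytic. We conclude that $U_\infty=U_*$ in the half-ball, and then in all of $D_\infty$.

\emph{Step 4: conclusion.} Suppose that $\chi=0$. Then $U_i\to0$ in $L^2(Z_2)$. Take $\psi\in C_c^\infty(Z_2)$ with $\psi=1$ on $Z_1$, and test the equation with $\psi^2U_i$. Since $\Div U_i=0$,
\[
\|\nabla U_i\|_{L^2(Z_1)}^2\le C\big(\|\nabla U_i\|_{L^2(Z_2)}+\|q_i\|_{L^2(Z_2)}+\|g_i\|_{L^2(Z_2)}\big)\|U_i\|_{L^2(Z_2)}\to0 .
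\]
This is impossible, because the left-hand side equals $1$ by the choice of $\mu_i$.

Thus $\chi=1$. The field $U_\infty\in H^1(Z_2)$ vanishes below the graph of $h_\infty$, so its trace $y^l\beta/l!$ vanishes on this graph. By \eqref{eq:edge}, there are points $x_i\in\partial D$ with $|x_i|\le r_i$ and $|y(x_i)|\ge cr_i$, for some $c>0$. Any limit point of $x_i/r_i$ lies in $Z_2$, on the graph of $h_\infty$, and has $y\ne0$. Hence $\beta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:Liouville} b.}
By part a., $v$ is a steady solution $u\in H_w$. Suppose that $u\ne0$, and let $m$, $a$, $b$ be as in \eqref{eq:Taylor}. Write $m=2n+l$, with $n\ge0$ and $l\in\{1,2\}$.

We claim that $A^ju=(-\Delta)^ju$ in $D$ for $0\le j\le n$. Assume this for some $j<n$. Then $\varphi:=A^ju=O(y^{m-2j})$, with $m-2j\ge3$. Write $A\varphi=-\Delta\varphi+\nabla p$. Taking the divergence shows that $p$ is harmonic. Both $A\varphi$ and $\Delta\varphi$ vanish on $F$, and so does $\nabla p$. A harmonic function with constant trace and zero normal derivative on $F$ is constant in the connected set $D$. This proves the claim for $j+1$.

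Let $U:=A^nu=(-\Delta)^nu\in\dom A^\infty$. By \eqref{eq:Taylor},
\[
(-1)^nU'=\frac{m!}{l!}\,y^la+\frac{(m+1)!}{(l+1)!}\,y^{l+1}b+O(y^{l+2}),\qquad U^y=O(y^{l+1}).
\]
Write $AU=-\Delta U+\nabla q$. As $U$ and $AU$ vanish on $F$, we have $\nabla'q=\partial_y^2U'$ there. Therefore, on $F$,
\begin{align*}
\partial_yU&=(-1)^nm!\,a,&\nabla'q&=(-1)^n(m+1)!\,b&&\text{if }l=1,\\
\partial_yU&=0,&\nabla'q&=(-1)^nm!\,a&&\text{if }l=2 .
\end{align*}
On the sector given by Lemma \ref{lem:wall}, assumption $(l)$ of Lemma \ref{lem:edge} holds with $\beta\ne0$. This contradiction shows that $u=0$. \qed

\section{Proof of Theorem \ref{th:power}}\label{sec:power}
In this section, $D$ has a sharp face.

\subsection{Proof of Theorem \ref{th:power} a.}
We first turn the Liouville theorem into an inequality.

\begin{lemma}\label{lem:coercive}
For every $K$ there are $T,c>0$, depending only on $D$ and $K$, with the following property. Every weak solution to \eqref{eq:Euler} with $\|v(t)\|=1$ for a.e.\ $t$ satisfies
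\[
\int_0^T\|\nabla P_K^\perp v\|^2\dd t\ge c .
\]
\end{lemma}
\begin{proof}
Otherwise, there are such solutions $v^n$ with $\int_0^n\|\nabla P_K^\perp v^n\|^2\dd t\le1/n$. They are bounded in $L^2_\loc([0,\infty);V)$. By \eqref{eq:Lady}, the derivatives $\partial_tP_Kv^n$ are bounded in $L^{4/3}_\loc([0,\infty);P_KH)$. Along a subsequence, $P_Kv^n$ converges locally uniformly to a function $v$ with values in $P_KH$, and then $v^n\to v$ in $L^2_\loc([0,\infty);V)$. So $v$ is a weak solution with $\|v(t)\|=1$, and it is bounded in every space $H_w$. This contradicts Theorem \ref{th:Liouville} b.
\end{proof}

Let $s\ge2$, and let $v$ be a limit as in Proposition \ref{prop:limit}. Its trajectories belong to $L^2_\loc([0,\infty);\dom A)$. By Lemma \ref{lem:global}, $v\cdot\nabla v\in L^1_\loc([0,\infty);L^2)$. Hence the trajectories are absolutely continuous in $H$, and $R:=\|v(t)\|$ does not depend on $t$.

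If $R>0$ and $t_0\ge0$, then $R^{-1}v(t_0+t/R)$ is a weak solution of norm one. Lemma \ref{lem:coercive}, applied with $2K$, gives
\[
\int_{t_0}^{t_0+T/R}\|\nabla P_{2K}^\perp v\|^2\dd t\ge cR .
\]
Summing over consecutive intervals, we obtain
\[
\liminf_{t\to\infty}\frac1t\int_0^t\|\nabla P_{2K}^\perp v\|^2\dd r\ge\frac cTR^2,
\]
which is also true if $R=0$. By Fatou's lemma, stationarity and Proposition \ref{prop:limit} a.,
\[
\E\|v(0)\|^2\le\frac Tc\,\E\|\nabla P_{2K}^\perp v(0)\|^2\le\frac Tc(2K)^{2-2s}\eps .
\]
It follows that
\[
\E\|P_Kv(0)\|_\gamma^2\le K^{2s}\E\|v(0)\|^2\le\frac{4K^2T}c\,4^{-s}\eps .
\]
By \eqref{eq:flux}, $\sup_{K'\le K}|\Pi^\nu(K')-\eps_{K'}|=\nu\E\|P_Ku^\nu\|_\gamma^2$. We conclude by applying Proposition \ref{prop:limit} b.\ to a sequence $\nu_n$ that realises the upper limit. \qed

\subsection{Proof of Theorem \ref{th:power} b.}
For $K\ge K_0$ we have $\eps_K=\eps$. By \eqref{eq:flux} and Definition \ref{def:stat} (ii), $\Pi^\nu$ is then a non-increasing step function with values in $[0,\eps]$, whose jumps lie among the $k_j$. A diagonal argument gives the subsequence, and the limit $\Pi$ is non-increasing. Along a further subsequence, let $v$ be as in Proposition \ref{prop:limit}. Then
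\begin{equation}\label{eq:tail}
\Pi(K)=\eps-\E\|P_Kv(0)\|_\gamma^2\ge\E\|P_K^\perp v(0)\|_\gamma^2,\qquad K\ge K_0 .
\end{equation}
Suppose that $\Pi(K)\le Ce^{-K/\log K}$ for all $K\ge K_1$, where $K_1\ge\max(K_0,2)$ is an integer. The symbol $w(k):=\exp\big(k/(2\log(e+k))\big)$ is increasing and quasi-analytic. By \eqref{eq:tail},
\[
\E\|P_{K_1}^\perp v(0)\|_w^2\le\sum_{K=K_1}^\infty w(K+1)\,\E\|P_K^\perp v(0)\|^2\le C\sum_{K=K_1}^\infty w(K+1)\,e^{-K/\log K}<\infty .
\]
Proposition \ref{prop:limit} c.\ and Theorem \ref{th:Liouville} b.\ give $v=0$. By \eqref{eq:tail}, $\Pi(K)=\eps>0$ for all $K\ge K_0$, which contradicts the assumed decay.

Hence $\limsup_{K\to\infty}e^{K/\log K}\Pi(K)=\infty$. Since $\Pi$ is non-increasing, it is positive on $[K_0,\infty)$. \qed

\appendix
\section{The Stokes system}\label{app:Stokes}
For $u\in\dom A$ there is $q\in L^2(D)$ with $Au=-\Delta u+\nabla q$ and $\|q\|\lesssim\|Au\|$. The following global result is due to R.~Brown and Z.~Shen \cite{BrownShen} for $d=3$. For $d\in\{2,3\}$ and domains of arbitrary topology, it follows from the $W^{1,p}$ estimates of M.~Mitrea and M.~Wright \cite{MW}.

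\begin{lemma}\label{lem:global}
Let $D\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. There is $p>d$ such that $\dom A$ embeds continuously in $W_0^{1,p}(D)$. In particular, the elements of $\dom A$ are continuous on $\overline D$ and vanish on $\partial D$.
\end{lemma}

Let $B'\Subset B$ be small concentric balls, centred at a point of $D$ or of a $C^\infty$ open piece $\Gamma$ of $\partial D$. Let $(u,q)\in H^1\times L^2$ solve $-\Delta u+\nabla q=g$, $\Div u=0$ in $D\cap B$, with $u=0$ on $\partial D\cap B$. The classical local estimates \cite[Sections IV.4 and IV.5]{Galdi} state that, for $n\ge0$,
\begin{equation}\label{eq:local}
\|u\|_{H^{n+2}(D\cap B')}+\|q\|_{H^{n+1}(D\cap B')}\le C_n\big(\|g\|_{H^n(D\cap B)}+\|u\|_{H^1(D\cap B)}+\|q\|_{L^2(D\cap B)}\big).
\end{equation}
Applying them successively to $A^{N-1}u,\dots,Au,u$ and using the Sobolev embedding, one obtains the following.

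\begin{lemma}\label{lem:local}
For every $x_0\in D\cup\Gamma$ there is a ball $B$ centred at $x_0$ with the following property. For every $n$ there are $N$ and $C$ such that
\[
\|u\|_{C^n(\overline{D\cap B})}\le C\|A^Nu\|\qquad\text{for all }u\in\dom A^N .
\]
In particular, if $u\in\dom A^\infty$, then $u$ and its pressure $q$ are smooth in $D\cup\Gamma$.
\end{lemma}

The last estimate is dual to Bogovski\u{\i}'s solution of the divergence equation \cite[Lemma III.3.1]{Galdi}.

\begin{lemma}\label{lem:Necas}
Let $\Omega\subset\R^d$ be a bounded domain that is star-shaped with respect to every point of a ball of radius one. If $q\in L^2(\Omega)$ has mean zero, then $\|q\|_{L^2(\Omega)}\le C\|\nabla q\|_{H^{-1}(\Omega)}$, where $C$ depends only on $d$ and on an upper bound for the diameter of $\Omega$.
\end{lemma}

\section{Quasi-analytic functions}\label{app:DC}
\begin{lemma}\label{lem:DC}
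Let $(M_n)_n$ be as in Definition \ref{def:qa}, and let $N\ge0$ be an integer. Let $f\in C^\infty(\R)$ satisfy $\sup|f^{(n)}|\le CM_{n+N}$ and $f^{(n)}(0)=0$ for all $n\ge0$. Then $f\equiv0$.
\end{lemma}
\begin{proof}
The sequence $(M_n)_n$ is logarithmically convex, being a supremum of geometric sequences. For such sequences, the Denjoy--Carleman theorem \cite[Theorem 19.11]{Rudin} states that three conditions are equivalent: the class $C\{M_n\}$ is quasi-analytic, $\sum M_n^{-1/n}=\infty$, and $\sum M_{n-1}/M_n=\infty$. The last condition is unaffected by a shift of the index.
\end{proof}

\end{document}
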